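\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,thmtools,thm-restate}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\bg}{\boldsymbol{\gamma}}
\newcommand{\ur}{u_{\mathrm{rat}}}
\DeclareMathOperator{\Ord}{Ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\fall}{fall}

\title[The rational unknotting number of algebraic knots]{Unoriented link Floer homology and the rational unknotting number of algebraic knots}
\author{Claude}
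\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the torsion order of unoriented link Floer homology changes by at most one when a rational tangle in a link is exchanged for any other rational tangle. We then use this inequality to determine the rational unknotting number of every algebraic knot. For a torus knot, the answer is the pinch number. As an application, we obtain knots of arbitrarily large rational unknotting number whose branched double-covers are integer surgeries on knots in $S^3$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Rational unknotting goes back to Lines \cite{Lin96}, and it appears in work of Hedden-Watson \cite{HW10} under the name of tangle unknotting. Suppose a ball meets a link in a rational tangle, that is, in two unknotted arcs separated by a disk. A \emph{rational replacement} exchanges this tangle for another rational tangle with the same four endpoints. It is called \emph{proper} if the two tangles connect the endpoints in the same way. A crossing change is a proper rational replacement, and a band move is a non-proper one. The \emph{rational unknotting number} $\ur(K)$ is the least number of rational replacements, proper or not, which turn the knot $K$ into the unknot.

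A rational replacement changes the branched double-cover $\Sigma(K)$ by a Dehn surgery \cite{Mon75}. As far as we know, the existing lower bounds for $\ur$ all rest on this fact (see \cite{Lin96,MZ23}). Link homology theories have given further bounds for restricted kinds of replacements. Proper replacements were treated by Iltgen-Lewark-Marino \cite{ILM} with Khovanov homology and by Eftekhary \cite{Eft22} with knot Floer homology. Band moves were treated by Gong-Marengon \cite{GM23}. These bounds do not answer the rational version of Milnor's question: what is $\ur(K)$ when $K$ is a torus knot or, more generally, the knot of a plane curve singularity?

In this paper, we will answer that question. Our lower bound is the torsion order $\Ord(L)$ of the unoriented link Floer homology of Ozsv\'ath-Stipsicz-Szab\'o \cite{OSS17}.

\begin{restatable}{theorem}{TheoremBound}\label{thm:bound}
If two links $L,L'\subset S^3$ differ by a rational replacement, then
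\[
|\Ord(L)-\Ord(L')|\leq 1.
\]
In particular, $\Ord(K)\leq\ur(K)$ for every knot $K$.
\end{restatable}

The matching upper bound comes from Batson's pinch moves \cite{Bat14}. Given coprime integers $p\geq 2$ and $q$, choose integers $r,s$ with $qr-ps=1$ and $|r|\leq p/2$, and put
\begin{equation}\label{eqn:pinch}
(p',q'):=(p,q)-2\sgn(r)\,(r,s).
\end{equation}
Then $0\leq p'<p$. Let $\vartheta(p,q)$ be the number of times this step must be applied before the first entry becomes $0$ or $1$. For $p<q$, this is the \emph{pinch number} of the torus knot $T_{p,q}$ \cite{JVC21}. For example, $\vartheta(n,n+1)=\lfloor n/2\rfloor$. We will show:

\begin{restatable}{theorem}{TheoremTorus}\label{thm:torus}
For all coprime integers $1<p<q$, we have $\ur(T_{p,q})=\vartheta(p,q)$.
\end{restatable}

The closest earlier result is due to Himeno \cite{Him25}, who used the same torsion order to prove that $T_{p,q}$ cannot be untied by fewer than $\vartheta(p,q)$ band moves. Theorem~\ref{thm:torus} says that allowing all other rational replacements does not shorten the process. The corresponding statement for the nonorientable four-ball genus was conjectured by Batson and disproved by Lobb \cite{Lob19}.

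Theorem~\ref{thm:torus} is the first case of a formula for algebraic knots. Every nontrivial algebraic knot is the last term $K_n$ of a sequence in which $K_0$ is the unknot and $K_i$ is the $(p_i,q_i)$-cable of $K_{i-1}$, where
\begin{equation}\label{eqn:algebraic}
p_i\geq 2,\qquad q_1>p_1,\qquad q_{i+1}>p_{i+1}p_iq_i
\end{equation}
(see \cite{EN85}). With this notation, we have:

\begin{restatable}{theorem}{TheoremAlgebraic}\label{thm:algebraic}
Let $K=K_n$ be an algebraic knot. Let $k$ be the largest index for which $p_k$ is even, and put $k=1$ if there is no such index. Then
\[
\ur(K)=\Ord(K)=\sum_{i=k}^n\vartheta(p_i,q_i).
\]
\end{restatable}

These values cannot be recovered by counting the surgeries needed to produce $\Sigma(K)$:

\begin{restatable}{corollary}{CorollarySurgery}\label{cor:surgery}
For every $n\geq 1$, there is a knot $K$ with $\ur(K)=n$ such that $\Sigma(K)$ is a $(\pm1)$-surgery on a knot in $S^3$.
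\end{restatable}

To prove Theorem~\ref{thm:bound}, we will assign maps to a rational replacement and to its reverse, in such a way that their composition is multiplication by the variable $U$. For band moves, such maps were constructed in \cite{OSS17}, and the composition corresponds to a tube attached to the identity cobordism. The passage from maps of this kind to bounds on torsion is by now standard \cite{AE20,GM23,Eft22}. Our contribution is the construction of the maps for an arbitrary pair of rational tangles. The two tangles give two curves on the Conway sphere, and these curves become Hamiltonian isotopic once the four basepoints are forgotten. A grading argument then shows that restoring the basepoints costs exactly one power of $U$, however often the curves intersect. This is close in spirit to the uniform bound of Kislev-Shelukhin \cite{KS21} on the spectral distance between equators of a sphere.

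\medskip\noindent
{\bf Conventions.}
Links are unoriented. A sequence of rational replacements may pass through links with any number of components. The sequences that we construct pass only through knots, so our results also hold if this is required in the definition of $\ur$. We write $K_{p,q}$ for the cable of $K$ which winds $p$ times along the Seifert longitude and $q$ times along the meridian. We write $\FF$ for the field with two elements, and a half-integer is an element of $\ZZ+\frac12$.

\medskip\noindent
{\bf Organization.}
In \textbf{Section~\ref{s:prelim}}, we collect the facts about Floer homology and pinch moves that we will use. In \textbf{Section~\ref{s:bound}}, we carry out the computation on the Conway sphere and prove Theorem~\ref{thm:bound}. In \textbf{Section~\ref{s:algebraic}}, we estimate the torsion order of a cable and prove Theorems~\ref{thm:torus} and \ref{thm:algebraic}. Finally, in \textbf{Section~\ref{s:further}}, we prove Corollary~\ref{cor:surgery} and discuss connected sums, ribbon concordances, and quasi-alternating links.

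\section{Preliminaries}\label{s:prelim}

\subsection{Unoriented Link Floer Homology}\label{subs:HFL}

Let $\Sigma$ be a closed oriented surface with a finite set $P$ of basepoints. By an \emph{attaching set}, we mean a collection $\ba$ of disjoint simple closed curves in $\Sigma\setminus P$ such that each component of $\Sigma\setminus\ba$ is planar and contains exactly two basepoints. An attaching set determines a handlebody, together with a trivial arc for each such component. Two attaching sets therefore determine a link in a closed $3$-manifold.

Suppose we are given several attaching sets in general position. A \emph{periodic domain} is a $2$-chain which has multiplicity zero at every basepoint, and whose boundary is a linear combination of curves from these sets. The family is \emph{admissible} if every nonzero periodic domain has both positive and negative multiplicities.

For a homotopy class $\phi$ of Whitney bigons or polygons, let $\mu(\phi)$ be its Maslov index and $n(\phi)$ the sum of its multiplicities at all basepoints. For an admissible pair, $CF'(\ba,\bb)$ is the free $\FF[[U]]$-module generated by $\mathbb{T}_{\alpha}\cap\mathbb{T}_{\beta}$, with differential
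\[
\partial x=\sum_y\ \sum_{\substack{\phi\in\pi_2(x,y)\\ \mu(\phi)=1}}\#\widehat{\mathcal M}(\phi)\,U^{n(\phi)}\,y.
\]
This is the link Floer complex with the variables of all basepoints set equal to $U$. If the diagram represents an $\ell$-component link $L\subset S^3$ and has $2N$ basepoints, then its homology is a direct sum of $2^{N-\ell}$ copies of a module $HFL'(L)$ which depends only on $L$ \cite[Section~2]{OSS17}. In this case, the complex has a relative grading $\delta$ in which both $U$ and $\partial$ have degree $-1$.

\begin{definition}
The \emph{torsion order} $\Ord(L)$ is the least $k\geq0$ such that $U^k$ annihilates the torsion submodule of $HFL'(L)$.
\end{definition}

Thus $\Ord(L)$ can be read off from any admissible diagram for $L$, and it vanishes for the unknot. The ground ring in \cite{OSS17} is $\FF[U]$. Since the homology is graded and finitely generated, passing to power series does not change its torsion.

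\subsection{Triangle Maps}\label{subs:triangles}

For an admissible triple, counting holomorphic triangles $\psi$ of index zero with weight $U^{n(\psi)}$ defines a map
\[
m\colon CF'(\ba,\bb)\otimes CF'(\bb,\bg)\longrightarrow CF'(\ba,\bg).
\]
By a \emph{translate} of a curve $\beta$, we mean a small Hamiltonian push-off $\beta'$ which meets $\beta$ transversely in two points. The two thin bigons between these curves run, for the pair $(\beta,\beta')$, from one intersection point $\theta^+$ to the other one $\theta^-$. We will use the following standard properties \cite{OS04,OS08}.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T:assoc} The map $m$ is a chain map. For an admissible quadruple, it is associative on homology.
\item\label{T:unit} Suppose $\bb'$ consists of translates of the curves in $\bb$, and let $\Theta\in CF'(\bb,\bb')$ be the product of the points $\theta^+$. Then $\Theta$ is a cycle, and $m(-,\Theta)\colon CF'(\ba,\bb)\to CF'(\ba,\bb')$ induces an isomorphism on homology.
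\end{enumerate}

Call a family of attaching sets \emph{orientable} if the basepoints can be labeled $w$ and $z$ so that, for each attaching set, every complementary component contains one basepoint of each kind. Property~\ref{T:assoc} does not require this. Indeed, the moduli spaces do not depend on the labels. Admissibility makes the coefficient of each power of $U$ a finite sum, and boundary degenerations and sphere bubbles have index at least two, so they do not occur in one-dimensional moduli spaces of triangles or rectangles. Non-orientable triples were already used in \cite{Man07}.

We will also need the computation which underlies the $1$-handle maps in link Floer homology \cite[Section~8]{Zem15}, \cite[Section~5]{Zem19a}.

\begin{enumerate}[label=(T\arabic*),resume]
\item\label{T:tube} Start with an admissible orientable triple on a possibly disconnected surface, and attach a tube whose feet avoid the curves and basepoints. Add a meridian of the tube to each of the three attaching sets, so that the three meridians are pairwise translates. If the almost complex structure is sufficiently stretched at the feet of the tube, then
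\[
\partial(x\times\theta^+)=\partial x\times\theta^+\qquad\mbox{and}\qquad m(x\times\theta^+,y\times\theta^+)=m(x,y)\times\theta^+.
\]
\end{enumerate}

\subsection{Equators}\label{subs:equators}

Fix an area form on $S^2$. An \emph{equator} is a simple closed curve which bisects the area. Equators are monotone Lagrangians, so a transverse pair of equators has a Floer complex $CF(\beta,\gamma)$ over $\FF$, in which every bigon is counted with weight $1$ \cite{Oh93}. Counting triangles in the same way gives a product, which we again denote by $m$.

Any two equators are Hamiltonian isotopic. In fact, one is carried to the other by an area-preserving diffeomorphism, and every symplectomorphism of $S^2$ is Hamiltonian. Since Hamiltonian isotopic Lagrangians are isomorphic objects of the monotone Fukaya category (see, e.g., \cite{BC14}), we have:

\begin{lemma}\label{lem:equators}
Let $\beta,\gamma,\beta'$ be equators in general position. There is a cycle $a\in CF(\beta,\gamma)$ such that $m(a,-)\colon CF(\gamma,\beta')\to CF(\beta,\beta')$ induces an isomorphism on homology.
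\end{lemma}

\subsection{Pinch Moves}\label{subs:pinch}

Consider a $(p,q)$-curve on a torus, with $p\geq2$. Surgery along a band which lies in the torus and joins two adjacent strands turns this curve into the $(p',q')$-curve from \eqref{eqn:pinch} \cite{Bat14,JVC21}. Note that $p'\equiv p$ modulo $2$. We can apply this move on the boundary of a tubular neighborhood of any knot $K$. Since a $(1,q)$-cable of $K$ is $K$ itself, and a $(0,\pm1)$-cable is an unknot, we obtain:

\begin{lemma}\label{lem:upper}
A sequence of $\vartheta(p,q)$ band moves turns $K_{p,q}$ into $K$ if $p$ is odd, and into the unknot if $p$ is even.
\end{lemma}

The following arithmetic facts will be needed in Section~\ref{s:algebraic}.

\begin{lemma}\label{lem:arithmetic}
In \eqref{eqn:pinch}, we have $q'r-p's=1$. If $p'\geq2$, then $q>p$ implies $q'>p'$, and $q<2p$ implies $q'<2p'$.
\end{lemma}

\begin{proof}
Substitution gives $q'r-p's=1$ and $pq'-qp'=\pm2$. Assume $p'\geq 2$. If $q\geq p+1$, then $pq'\geq pp'+p'-2\geq pp'$. If $q\leq 2p-1$, then $pq'\leq 2pp'-p'+2\leq 2pp'$. Equality cannot hold in either case, because $p'$ and $q'$ are coprime.
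\end{proof}

\section{Torsion Order and Rational Replacements}\label{s:bound}

Throughout this section, $L$ and $L'$ are links which differ by a rational replacement in a ball $B$. We regard the four points of $L\cap\partial B$ as basepoints on the sphere $\partial B$. Let $\beta\subset\partial B$ be the boundary of a disk separating the two arcs of $L\cap B$, and define $\gamma$ in the same way for $L'$. Each of these curves has two basepoints on either side.

If $\beta$ and $\gamma$ are isotopic in the complement of the basepoints, then $L$ and $L'$ are isotopic. We will therefore assume that they are not, and we put them in minimal position. They must intersect, since disjoint essential curves on a four-punctured sphere are isotopic.

\subsection{The Computation on the Conway Sphere}\label{subs:local}

Intersecting the two sides of $\beta$ with the two sides of $\gamma$ gives four nonempty open sets. Choose an area form on $\partial B$ for which these sets have equal areas, so that $\beta$ and $\gamma$ are equators. Let $\beta'$ be a sufficiently close translate of $\beta$, with $\theta^\pm\notin\gamma$. Then $\beta'$ is an equator too, and it is in minimal position with respect to $\gamma$.

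\begin{lemma}\label{lem:localadmissible}
The triple $(\beta,\gamma,\beta')$ on $\partial B$ is admissible and orientable.
\end{lemma}

\begin{proof}
A periodic domain is a linear combination of the six disks bounded by the three curves. Each disk contains two basepoints, so the coefficients sum to zero. The disks have equal areas, so the domain has signed area zero. This proves admissibility.

The curves $\beta$ and $\gamma$ define two matchings of the four basepoints, and $\beta'$ defines the same matching as $\beta$. A union of two perfect matchings is a bipartite graph, which gives the required labeling.
\end{proof}

The next proposition is the main step in the proof of Theorem~\ref{thm:bound}.

\begin{proposition}\label{prop:local}
There are cycles $a\in CF'(\beta,\gamma)$ and $b\in CF'(\gamma,\beta')$ such that
\[
m(a,b)=U\theta^+.
\]
\end{proposition}

\begin{proof}
For a class $\phi$ of bigons or triangles, put
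\[
e(\phi):=\mu(\phi)-n(\phi).
\]
This quantity is additive under concatenation. Two classes with the same corners differ by a linear combination of disks bounded by the curves, and adding such a disk raises both $\mu$ and $n$ by $2$. Hence $e(\phi)$ depends only on the corners of $\phi$. We will first compute $e$, and then set $U=1$.

\medskip\noindent
\textit{Bigons.} Let $x,y\in\beta\cap\gamma$ be consecutive along $\gamma$. The arc of $\gamma$ between them lies in one of the disks bounded by $\beta$. Because the curves are in minimal position, this arc separates the two basepoints in that disk. It therefore cuts off an embedded bigon with convex corners $x,y$ which contains exactly one basepoint. This bigon has $e=1-1=0$. By additivity, $e=0$ for every class of bigons for $(\beta,\gamma)$. The same argument applies to $(\gamma,\beta')$. On both complexes, we thus have
\begin{equation}\label{eqn:differential}
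\partial=U\cdot D,
\end{equation}
where $D$ is a matrix with entries in $\FF$.

\medskip\noindent
\textit{Triangles.} The curve $\gamma$ crosses at least one of the thin bigons from $\theta^+$ to $\theta^-$. Cut this bigon along $\gamma$, and consider the piece containing $\theta^-$. It is an embedded triangle with convex corners and without basepoints. Its corner at $\theta^-$ is the outgoing corner of the bigon, so it is a triangle for the ordered triple $(\beta,\gamma,\beta')$ with output $\theta^-$. It has $e=0$. By the previous paragraph, $e=0$ for every class of triangles with output $\theta^-$.

Concatenating a triangle with output $\theta^+$ and a thin bigon gives a triangle with output $\theta^-$. A thin bigon has $e=1$, and so $e=-1$ for every class of triangles with output $\theta^+$. Since $m$ counts triangles of index zero, we conclude that for all intersection points $x$ and $y$,
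\begin{equation}\label{eqn:product}
m(x,y)=c_+(x,y)\,U\theta^++c_-(x,y)\,\theta^-,\qquad c_\pm(x,y)\in\FF.
\end{equation}

\medskip\noindent
\textit{Setting $U=1$.} After this substitution, \eqref{eqn:differential} and \eqref{eqn:product} become the differentials and the product from Subsection~\ref{subs:equators}. The differential on $CF(\beta,\beta')$ vanishes: the two thin bigons from $\theta^+$ to $\theta^-$ cancel, and so do the two remaining regions, which are bigons from $\theta^-$ to $\theta^+$. Lemma~\ref{lem:equators} therefore provides $\FF$-linear combinations $a$ and $b$ of intersection points with
\[
Da=0,\qquad Db=0,\qquad c_+(a,b)=1,\qquad c_-(a,b)=0.
\]
Now regard $a$ and $b$ as chains over $\FF[[U]]$. They are cycles by \eqref{eqn:differential}, and their product is $U\theta^+$ by \eqref{eqn:product}.
\end{proof}

\subsection{Heegaard Diagrams for a Rational Replacement}\label{subs:diagram}

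We will now extend the curves on $\partial B$ to Heegaard diagrams for $L$ and $L'$.

Choose small balls $B_1,\ldots,B_k$, one centered on each component of $L$ that misses $B$. The part of $L$ outside of $B\cup B_1\cup\dots\cup B_k$ consists of arcs, and we choose a small ball $A_j$ centered on each of these arcs. Let $X$ be the complement of all these balls and of a thin neighborhood of $L$. Then $X$ is a connected cobordism, trivial along its sides, from the punctured spheres $\partial B,\partial B_1,\ldots,\partial B_k$ to the punctured spheres $\partial A_j$. It can be built by attaching $1$-handles and then $2$-handles.

Let $\Sigma$ be the level surface between the two kinds of handles, with its punctures filled in by basepoints. Thus $\Sigma$ is obtained by attaching tubes to $\partial B\sqcup\partial B_1\sqcup\dots\sqcup\partial B_k$. After an isotopy, we may assume that all feet of tubes on $\partial B$ lie in a component of $\partial B\setminus(\beta\cup\gamma\cup\beta')$ which contains a basepoint.

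Let $\ba$ consist of the attaching circles of the $2$-handles. On each tube, choose three meridians as in \ref{T:tube}. Adding these to $\beta$, $\gamma$, and $\beta'$, respectively, gives attaching sets $\bb$, $\bg$, and $\bb'$. By construction, $(\ba,\bb)$ and $(\ba,\bb')$ represent $L$, while $(\ba,\bg)$ represents $L'$.

\begin{lemma}\label{lem:admissible}
After an isotopy of $\ba$ which avoids the basepoints, the quadruple $(\ba,\bb,\bg,\bb')$ is admissible.
\end{lemma}

\begin{proof}
Each side of each $\alpha$-curve faces a component of $\Sigma\setminus\ba$, and this component contains a basepoint. From each side, push out a finger until its tip is adjacent to the region of such a basepoint. The fingers can be chosen disjoint. If an $\alpha$-curve appears with coefficient $c\neq0$ in the boundary of a periodic domain, then the domain has multiplicities $c$ and $-c$ inside the tips of the two fingers of that curve.

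Now consider a periodic domain with no $\alpha$-curve in its boundary. It has multiplicity zero at the feet of all tubes, because each foot can be joined to a basepoint without crossing $\bb\cup\bg\cup\bb'$. The domain is therefore a sum, with disjoint supports, of a periodic domain on $\partial B$ and of domains contained in the tubes. The first summand is covered by Lemma~\ref{lem:localadmissible}. Each of the others has signed area zero, since the meridians of a tube are Hamiltonian translates of each other.
\end{proof}

\subsection{The Bound on the Torsion Order}

We can now prove the first theorem from the introduction.

\TheoremBound*

\begin{proof}
The spheres $\partial B_i$ carry no curves, so adding them to $\partial B$ does not change the complexes or the product in Proposition~\ref{prop:local}. Attach the tubes one at a time. The intermediate triples are orientable by Lemma~\ref{lem:localadmissible}, and admissible by the second paragraph of the proof of Lemma~\ref{lem:admissible}. Hence Proposition~\ref{prop:local} and \ref{T:tube} give cycles
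\[
\mathbf a=a\times\theta^+\times\dots\times\theta^+\in CF'(\bb,\bg),\qquad
\mathbf b=b\times\theta^+\times\dots\times\theta^+\in CF'(\bg,\bb')
\]
with $m(\mathbf a,\mathbf b)=U\Theta$. Consider the maps
\[
H_*CF'(\ba,\bb)\xrightarrow{\ F\ }H_*CF'(\ba,\bg)\xrightarrow{\ G\ }H_*CF'(\ba,\bb')
\]
induced by $m(-,\mathbf a)$ and $m(-,\mathbf b)$. By \ref{T:assoc}, we have
\[
G\circ F=U\cdot\Psi,
\]
where $\Psi$ is the isomorphism from \ref{T:unit}.

Let $z$ be a torsion element in the source of $F$, and put $d=\Ord(L')$. Since $F(z)$ is torsion, $U^dF(z)=0$. Applying $G$ gives $\Psi(U^{d+1}z)=0$, and thus $U^{d+1}z=0$. This shows that $\Ord(L)\leq\Ord(L')+1$. The other inequality follows by exchanging $L$ and $L'$, and the last assertion follows because the unknot has torsion order zero.
\end{proof}

\section{Rational Unknotting Numbers of Algebraic Knots}\label{s:algebraic}

In this section, we will bound the torsion order of an algebraic knot from below. For torus knots, the calculation of the torsion order is due to Himeno \cite{Him25}. We include that case, because the argument for cables builds on it.

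\subsection{Staircases}\label{subs:staircases}

Let $K$ be a knot of genus $g$ with a positive L-space surgery, where we allow the unknot. By \cite{OS05}, the nonzero coefficients of the symmetrized Alexander polynomial $\Delta_K$ alternate between $+1$ and $-1$, beginning and ending with $+1$. We can therefore define a function $\epsilon_K\colon\ZZ+\frac12\to\{\pm1\}$ by the expansion
\begin{equation}\label{eqn:epsilon}
\frac{\Delta_K(t)}{t^{-1/2}-t^{1/2}}=\sum_{\epsilon_K(x)=1}t^x
\end{equation}
in increasing powers of $t$. This function is odd, and $\epsilon_K(x)=\sgn(x)$ for $|x|>g$. Let $h_K\colon\mathbb R\to\mathbb R$ be the continuous function which vanishes at $0$ and has slope $\epsilon_K(x)$ on $[x-\frac12,x+\frac12]$. Then $h_K$ is even. Its local minima and maxima are the exponents at which $\Delta_K$ has coefficient $+1$ and $-1$, respectively.

\begin{definition}
The \emph{fall} of $K$ is
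\[
\fall(K):=\max\{h_K(j)-h_K(k)\mid j,k\in\ZZ,\ 0\leq j\leq k\}.
\]
\end{definition}

\begin{lemma}\label{lem:fall}
$\Ord(K)\geq\fall(K)$.
\end{lemma}

\begin{proof}
Write $h=h_K$. The knot Floer complex of $K$ is a staircase \cite{OS05}. After both variables are set equal to $U$, this means that there is a generator $x_i$ for each local extremum $i$ of $h$. The generators at the minima are cycles, and if $l$ is a maximum with adjacent minima $i<l<i'$, then
\[
\partial x_l=U^{l-i}x_i+U^{i'-l}x_{i'}=U^{h(l)-h(i)}x_i+U^{h(l)-h(i')}x_{i'}.
\]
Work over $\FF[U]$, and assign the level $h(i)+\nu$ to $U^\nu x_i$ for each minimum $i$. The part of the homology in level $c$ is then $H_0(\{h\leq c\};\FF)$, and $U$ acts by the maps induced by the inclusions of sublevel sets.

Suppose $0\leq j<k$ and $d:=h(j)-h(k)>0$. Consider the class $z=[k]+[-k]$ in level $h(k)$. It is torsion, since high sublevel sets are connected. On the other hand, $j$ lies between $-k$ and $k$, so these two points belong to different components of $\{h\leq h(j)-1\}$. Thus $U^{d-1}z\neq0$.
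\end{proof}

\subsection{The Word of a Torus Curve}\label{subs:word}

Let $p\geq2$ and $q$ be coprime. Every half-integer $x$ can be written uniquely as
\begin{equation}\label{eqn:decomposition}
x=py+qb,\qquad y\in\ZZ+\tfrac12,\qquad b\in\left\{-\tfrac{p-1}2,-\tfrac{p-3}2,\ldots,\tfrac{p-1}2\right\}.
\end{equation}
Define $v_{p,q}(x):=-\sgn(b)$. This function is odd and $p$-periodic, and its sum over a period is zero. It vanishes only when $p$ is odd and $x\in p(\ZZ+\frac12)$. In particular, its values at the half-integers $0<x<p/2$ form a nonempty word $W_{p,q}$ in the letters $\pm1$. By a \emph{subword}, we will mean a block of consecutive letters.

\begin{lemma}\label{lem:word}\leavevmode
\begin{enumerate}[label=\alph*.,ref=\alph*]
\item\label{wordA} $W_{p,q}$ has a subword whose sum has absolute value at least $\vartheta(p,q)$.
\item\label{wordB} If $p$ is even and $p<q<2p$, then $W_{p,q}$ has a subword with sum at most $-\vartheta(p,q)$.
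\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\vartheta(p,q)$. If $\vartheta(p,q)=1$, then part~\ref{wordA} holds because the word is nonempty. In part~\ref{wordB}, we must have $(p,q)=(2,3)$, and $W_{2,3}$ is the single letter $-1$ because $\frac12=2\cdot(-\frac12)+3\cdot\frac12$.

Now suppose $\vartheta(p,q)\geq2$, and let $r,s,p',q'$ be as in \eqref{eqn:pinch}, so that $p'\geq2$. Multiplying \eqref{eqn:decomposition} by $r$ gives $rx=p(ry+sb)+b$. The number $2(ry+sb)$ is an integer congruent to $r+s(p-1)$ modulo $2$, and $|b|<p/2$. Hence
\begin{equation}\label{eqn:sine}
v_{p,q}(x)=-(-1)^{r+s(p-1)}\sgn\sin(2\pi rx/p).
\end{equation}
The derivation of \eqref{eqn:sine} used only that $qr-ps=1$. By Lemma~\ref{lem:arithmetic}, the formula also holds for $(p',q')$, with the same $r$ and $s$. Since $p'=p-2|r|$ has the parity of $p$, there is a single sign $\eta$ such that
\[
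v_{p,q}(x)=\eta\sgn\sin\frac{\pi x}{\lambda},\qquad
v_{p',q'}(x)=\eta\sgn\sin\frac{\pi x}{\lambda-1},\qquad\mbox{where }\lambda:=\frac p{2|r|}>1.
\]
Both $W_{p,q}$ and $W_{p',q'}$ are therefore concatenations of $|r|$ possibly empty runs, indexed by $0\leq j<|r|$, where all letters of the $j$th run are equal to $(-1)^j\eta$. In $W_{p,q}$, the length of this run is the number of half-integers in $(j\lambda,(j+1)\lambda)$. In $W_{p',q'}$, it is the number of half-integers in $(j(\lambda-1),(j+1)(\lambda-1))$ or, after translating by $j$, in $(j\lambda,(j+1)\lambda-1)$. Thus $W_{p,q}$ is obtained from $W_{p',q'}$ by adding one letter to each run.

Consider a subword of $W_{p',q'}$ with sum $d>0$. Without decreasing the sum, we can arrange that it is a union of runs, the first and last of which are positive. This union contains one more positive run than negative runs, so the corresponding subword of $W_{p,q}$ has sum at least $d+1$. In the same way, a subword with sum $-d<0$ gives one with sum at most $-d-1$. Both parts now follow from the induction hypothesis, where for part~\ref{wordB} we use that $p'<q'<2p'$ by Lemma~\ref{lem:arithmetic}.
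\end{proof}

\subsection{The Fall of a Cable}\label{subs:cables}

Hedden \cite{Hed09} showed that if $K$ has a positive L-space surgery and $q\geq p(2g(K)-1)$ is positive, then $K_{p,q}$ has one as well. The fall of the cable in the next proposition is therefore defined.

\begin{proposition}\label{prop:cable}
Let $K$ be a knot of genus $g$ with a positive L-space surgery, and let $p\geq2$ and $q$ be coprime. Assume $q>p$ if $g=0$, and $q\geq2p(g+1)$ if $g>0$. Then
\[
\fall(K_{p,q})\geq\begin{cases}
\vartheta(p,q)&\mbox{if $p$ is even,}\\
\vartheta(p,q)+\fall(K)&\mbox{if $p$ is odd.}
\end{cases}
\]
\end{proposition}

\begin{proof}
Write $C=K_{p,q}$ and $v=v_{p,q}$. The cabling formula for the Alexander polynomial reads
\[
\frac{\Delta_C(t)}{t^{-1/2}-t^{1/2}}=\frac{\Delta_K(t^p)}{t^{-p/2}-t^{p/2}}\cdot\sum_bt^{qb},
\]
where $b$ runs through the set in \eqref{eqn:decomposition}. Comparing with \eqref{eqn:epsilon}, we obtain
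\begin{equation}\label{eqn:cable}
\epsilon_C(py+qb)=\epsilon_K(y).
\end{equation}
If $x=py+qb$ satisfies $0<x<q|b|-pg$, then $|y|>g$ and $\sgn(y)=-\sgn(b)$. A nonzero $b$ has $|b|\geq1$ if $p$ is odd, and $|b|\geq\frac12$ if $p$ is even. It follows that
\begin{equation}\label{eqn:agree}
\epsilon_C(x)=v(x)\quad\mbox{whenever $v(x)\neq0$ and }\ 0<x<\begin{cases}q-pg&\mbox{if $p$ is odd,}\\ q/2-pg&\mbox{if $p$ is even.}\end{cases}
\end{equation}

We first show that $\fall(C)\geq\vartheta(p,q)$. Suppose that $g=0$, $p$ is even, and $q<2p$. Then \eqref{eqn:agree} applies on $(0,p/2)$, and the claim follows from Lemma~\ref{lem:word}\ref{wordB}. In all other cases, \eqref{eqn:agree} applies on both $(0,p/2)$ and $(p/2,p)$. On the first interval, the values of $\epsilon_C$ spell $W_{p,q}$. On the second one, they spell the same word backwards and with opposite signs, since $v(p-x)=-v(x)$. By Lemma~\ref{lem:word}\ref{wordA}, one of these two words has a subword with sum at most $-\vartheta(p,q)$, and the claim follows again.

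It remains to treat the case where $p$ is odd and $\fall(K)>0$, so that $g>0$. Define $V\colon\ZZ\to\ZZ$ by $V(0)=0$ and $V(x+\frac12)-V(x-\frac12)=v(x)$. This function is $p$-periodic. The zeros of $v$ are the points $x=py$, and at these points $\epsilon_C(x)=\epsilon_K(y)$ by \eqref{eqn:cable}. Since $pg+p/2<q-pg$, equation \eqref{eqn:agree} now gives
\[
h_C(pl+i)=h_K(l)+V(i)
\]
for all integers $0\leq l\leq g$ and $0\leq i<p/2$.

Choose $0\leq j<k$ with $h_K(j)-h_K(k)=\fall(K)$. We have $k\leq g$ because $h_K$ is strictly increasing on $[g,\infty)$. By Lemma~\ref{lem:word}\ref{wordA}, there are also integers $0\leq i_1,i_2<p/2$ with $V(i_1)-V(i_2)\geq\vartheta(p,q)$. Then $0\leq pj+i_1<pk+i_2$, and
\[
h_C(pj+i_1)-h_C(pk+i_2)\geq\fall(K)+\vartheta(p,q).\qedhere
\]
\end{proof}

\subsection{The Formula for Algebraic Knots}

Combining the upper and lower bounds, we obtain:

\TheoremAlgebraic*

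\begin{proof}
Let $g_i$ be the genus of $K_i$. We first check by induction that each cabling step satisfies the hypothesis of Proposition~\ref{prop:cable}. The first step does, because $q_1>p_1$. If the $i$th step does, then $q_i>2p_ig_{i-1}$. The genus formula $2g_i=2p_ig_{i-1}+(p_i-1)(q_i-1)$ therefore gives
\[
p_iq_i-2g_i=(p_i-1)+(q_i-2p_ig_{i-1})\geq2.
\]
Together with \eqref{eqn:algebraic}, this implies $q_{i+1}>2p_{i+1}(g_i+1)$, as required.

Let $N$ denote the sum in the statement of the theorem. Repeated application of Proposition~\ref{prop:cable} gives $\fall(K)\geq N$, and repeated application of Lemma~\ref{lem:upper} gives $\ur(K)\leq N$. By Lemma~\ref{lem:fall} and Theorem~\ref{thm:bound}, we thus have
\[
N\leq\fall(K)\leq\Ord(K)\leq\ur(K)\leq N.\qedhere
\]
\end{proof}

The case $n=1$ is our result about torus knots:

\TheoremTorus*

\begin{remark}
We have $\vartheta(p,q)=1$ precisely when $p-2|r|\leq1$ in \eqref{eqn:pinch}. For $1<p<q$, the knot $T_{p,q}$ thus has rational unknotting number one if and only if either $p=2$, or $p$ is odd and $q\equiv\pm2$ modulo $p$.
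\end{remark}

\section{Further Consequences}\label{s:further}

\subsection{Branched Double-Covers}

If $\ur(K)=n$, then $\Sigma(K)$ is a surgery on a link with at most $n$ components \cite{Mon75}. The resulting lower bound for $\ur$ can be arbitrarily far from sharp:

\CorollarySurgery*

\begin{proof}
Let $p=2n+1$ and $K=T_{p,2p+1}$. In \eqref{eqn:pinch}, we can take $(r,s)=(1,2)$, which gives $(p',q')=(p-2,2(p-2)+1)$. Hence $\vartheta(p,2p+1)=n$, and $\ur(K)=n$ by Theorem~\ref{thm:torus}. The branched double-cover of $K$ is the Brieskorn sphere $\Sigma(2,p,2p+1)$. Up to orientation, this is $(-1)$-surgery on $T_{2,p}$ \cite{Mos71}.
\end{proof}

\subsection{Connected Sums and Ribbon Concordances}

The lower bound from Theorem~\ref{thm:algebraic} passes to many knots that are not algebraic. By a ribbon concordance from $J_0$ to $J_1$, we mean a concordance built from $J_0$ using only births and saddles.

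\begin{proposition}\label{prop:ribbon}
Let $K$ be an algebraic knot and $J$ be any knot. If there is a ribbon concordance from $K\#J$ to a knot $K'$, then $\ur(K')\geq\ur(K)$. In particular, $\ur(K\#J)\geq\ur(K)$.
\end{proposition}

\begin{proof}
The knot Floer complex of $K\#J$ is homotopy equivalent to the tensor product of the complexes of $K$ and $J$ \cite{OS04b}. Since $HFL'(J)$ has rank one \cite{OSS17}, it follows that $HFL'(K)$ is a direct summand of $HFL'(K\#J)$. By \cite{Zem19b}, the map that a ribbon concordance induces on the full knot Floer complex has a left homotopy inverse. Hence $HFL'(K\#J)$ is a direct summand of $HFL'(K')$. Theorems~\ref{thm:bound} and \ref{thm:algebraic} now give $\ur(K')\geq\Ord(K')\geq\Ord(K)=\ur(K)$.
\end{proof}

If we take $K$ from the proof of Corollary~\ref{cor:surgery} and let $J$ be its mirror image, we see that $\ur$ is unbounded on ribbon knots of determinant one.

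\subsection{Distance to Quasi-Alternating Links}

An algebraic knot is almost as far from every non-split alternating link as it is from the unknot:

\begin{proposition}
At least $\ur(K)-1$ rational replacements are needed to turn an algebraic knot $K$ into a quasi-alternating link.
\end{proposition}

\begin{proof}
Let $L$ be quasi-alternating. By \cite{MO08}, the hat version of its link Floer homology is supported in a single $\delta$-grading. The unoriented complex of $L$ is therefore homotopy equivalent to a free complex generated in that grading. The differential of such a complex is $U$ times a matrix over $\FF$, and so $\Ord(L)\leq1$. The claim now follows from Theorems~\ref{thm:bound} and \ref{thm:algebraic}.
\end{proof}

\begin{remark}
This proof also shows that the bound $\Ord(K)\leq\ur(K)$ is not sharp for all knots. The connected sum of $n\geq1$ trefoils is alternating, so its torsion order is at most one. Its rational unknotting number is $n$, because the first homology of its branched double-cover is $(\ZZ/3\ZZ)^n$.
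\end{remark}

\end{document}
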